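# Envy-freeness up to Two Items under Category Constraints for Non-additive Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the fair allocation of indivisible items that are grouped into categories, with quotas on how many items of each category an agent receives. Allocations that respect the quotas and are *envy-free up to one item* (EF1) exist for additive valuations. For general monotone valuations the question is open. To our knowledge, with four or more agents it has remained open even when any absolute constant number of items may be removed.

We prove that two removals suffice whenever the number $n$ of agents is a prime power, whatever the number of categories. For arbitrary non-monotone valuations, the same holds with two removals from each of the compared bundles. The result follows from a theorem on general matroid constraints: for prime-power $n$ and monotone valuations, some feasible EF1 allocation leaves at most $n$ items unassigned. Our main technical contribution is a homological connectivity bound for the space of disjoint, almost spanning sets of a matroid, which we combine with a rounding argument based on virtual valuations. For the other values of $n$, we obtain a guarantee that depends on the distance from $n$ to the next prime power.

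## 1 Introduction

*Fair division* asks how to share resources among agents who value them differently. When the resources are indivisible, envy cannot always be avoided, and the standard relaxation is *envy-freeness up to one item* (EF1) [8]. If every bundle is allowed, EF1 allocations of goods exist for all monotone valuations [18].

Many applications restrict the bundles. A hospital may require each nurse to work one shift per day, and a league may require each team to draft the same number of players in each role. These are *category constraints*, also called cardinality constraints. Upper quotas on categories are a special case of *matroid constraints*, under which every bundle must be independent in a given matroid. In both examples, additivity is a strong assumption: the burden of a shift depends on the neighbouring shifts, and the value of a player depends on her teammates.

Biswas and Barman [7] proved that EF1 is compatible with category constraints for additive valuations. They asked for such guarantees under matroid constraints for heterogeneous valuations, additive and beyond. For general non-additive valuations, positive results have so far required few agents or a single category. Dupré la Tour [12] handles three agents under laminar constraints, and shows that the natural extension of his configuration space lacks the required connectivity for four agents. Cookson, de Raaij, Dupré la Tour and Shah [9] handle a single category for every prime-power number of agents.

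**Our Contribution.** We consider arbitrary valuations and any number of categories. An allocation is EF$[a,a]$ if each envy disappears after deleting at most $a$ items from each of the two bundles involved. For monotone valuations, this is the usual notion of envy-freeness up to $a$ items (EF$a$).

*Results for category constraints.* If $n$ is a prime power, there is a complete EF$[2,2]$ allocation that splits every category as evenly as possible (Theorem 4.1). In particular, complete feasible EF2 allocations exist for monotone goods and for monotone chores (Corollary 4.1). One of the two deletions is the same for all observers: the allocation becomes EF$[1,1]$ once at most one designated item is hidden in each bundle. The result extends to transversal matroids and to fair division with market values (Corollary 4.2). For general $n$, we give a bound that depends on the gap to the next prime power (Theorem 4.2).

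*Results for matroid constraints.* If $n$ is a prime power, then under any matroid constraint that admits a complete feasible allocation, there is a feasible EF$[1,1]$ allocation that leaves at most $n$ items unassigned (Theorem 3.3). The key step is Lemma 3.1, a connectivity bound that holds for every matroid with $n$ disjoint bases.

These results fall short of a full answer to the EF1 question in two respects. Our complete allocations need two deletions rather than one, and our bound is an absolute constant for all instances only when $n$ is a prime power. Table 1 summarizes the picture.

| Constraint | Valuations | Agents | Guarantee | Unassigned items | Source |
|---|---|---|---|---|---|
| Categories | additive goods | any $n$ | EF1 | none | [7] |
| One category | arbitrary, identical | any $n$ | EF$[1,1]$ | none | [9] |
| One category | arbitrary | prime power | EF$[1,1]$ | none | [9] |
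| **Categories** | **arbitrary** | **prime power** | **EF$[2,2]$** | **none** | **Thm. 4.1** |
| **Any matroid** | **arbitrary** | **prime power** | **EF$[1,1]$** | **at most $n$** | **Thm. 3.3** |

*Table 1: Existence results under constraints. Bold rows are proved here.*

**Further Related Work.** Kyropoulou, Suksompong and Voudouris [17] proved that two monotone agents admit an EF1 allocation whose bundle sizes differ by at most one. Dupré la Tour and Igarashi [13] obtained EF$[2,2]$ for prime-power $n$, with bundle sizes differing by at most two, and this was sharpened in [9]. The authors of [9] also link to an addendum announcing stronger results. We have not been able to consult it, so our comparisons refer to their paper.

Under matroid constraints, additive valuations are studied in [10, 11], and Bérczi, Liu, Reis and Tarnawski [4] establish EF1 for identical additive valuations and all matroids. Shah and Verma [19] characterize when EF1 can be guaranteed to two agents under a common matroid. Constrained partitions that nearly equalize a single Lipschitz set function are studied in [14].

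Our proof uses several known ideas. Virtual valuations were developed for connected allocations by Bilò et al. [5] and Igarashi [15]. Bilò, Loebl and Vinci [6] extended them to non-monotone valuations, by keeping each virtual value between the least and the greatest value that the rounded bundle takes after at most one deletion. Our final chain of inequalities has their form. From [9] we take the plan of leaving one item per agent unassigned, the idea that the rounding may depend on the owner of the bundle, and the face-by-face construction of virtual valuations. The equivariant weights of Lemma 3.3 come from [16, 13, 9]. For uniform matroids, connectivity bounds like Lemma 3.1 appear in [1, 9]. The new ingredient is that such a bound holds for every matroid.

## 2 Model and Definitions

There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, and a finite set $M$ of items. Agent $i$ has a *valuation* $v_i:2^M\to\mathbb R$, on which we make no assumption. An *allocation* is a tuple $(A_1,\dots,A_n)$ of pairwise disjoint subsets of $M$. It is *complete* if their union is $M$. Whenever we add *dummy items*, all valuations ignore them.

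**Envy-freeness.** Extending a notion of [20], we call an allocation EF$[a,a]$ if, for all $i,j\in[n]$, there are $X\subseteq A_i$ and $Y\subseteq A_j$ with $|X|,|Y|\le a$ and
$$v_i(A_i\setminus X)\ge v_i(A_j\setminus Y).$$
For a bundle $T$, let $v_i^-(T)$ and $v_i^+(T)$ be the minimum and the maximum of $v_i(T\setminus X)$ over all $X\subseteq T$ with $|X|\le1$. An allocation is then EF$[1,1]$ exactly when $v_i^+(A_i)\ge v_i^-(A_j)$ for all $i,j$. Discarding dummy items preserves EF$[a,a]$.

**Classes of Valuations.** A valuation is *monotone* if it is non-decreasing (goods) or non-increasing (chores). In the first case we may take $X=\emptyset$ in the definition above, and in the second we may take $Y=\emptyset$. Thus, for monotone valuations, EF$[a,a]$ coincides with EF$a$.

**Constraints.** Under a *matroid constraint*, an allocation is *feasible* if each bundle is independent in a given matroid on $M$. Under *category constraints*, $M$ is partitioned into categories, each with a lower and an upper quota common to all agents. An allocation is then feasible if each bundle meets all the quotas. In both settings, we assume that a complete feasible allocation exists.

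A complete allocation is *even* if each agent receives $\lfloor |C|/n\rfloor$ or $\lceil |C|/n\rceil$ items from each category $C$. By averaging, the lower quota of $C$ is at most $\lfloor |C|/n\rfloor$ and its upper quota is at least $\lceil |C|/n\rceil$. Hence even allocations are feasible.

## 3 Matroid Constraints

### 3.1 Fairness among Cores

We fix a matroid of rank $r$ on a set $E$ of items, and assume that it has $n$ pairwise disjoint bases. We also fix a prime power $p\ge n$ and an integer $c$ with $1\le c\le r$ such that
$$pc\ \ge\ (p-n)r+p-1. \tag{1}$$
The main case is $p=n$ and $c=1$. We put $s=r-c$, and call an independent set of size $s$ a *core*.

Our goal is an EF$[1,1]$ allocation in which every bundle is a core. This is trivial for $s=0$, so we assume $s\ge1$. If $p>n$, we add auxiliary agents $n+1,\dots,p$ with zero valuations. We write $v(T)$, $v^-(T)$ and $v^+(T)$ for the vectors in $\mathbb R^p$ that collect the values of all agents, and we compare vectors coordinatewise.

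**Volovikov's Lemma.** We use the following generalization of the Borsuk–Ulam theorem. A group acts *without fixed points* if no point is fixed by all its elements.

**Theorem 3.1 (Volovikov [21]).** *Let $q$ be a prime, and let $G=(\mathbb Z/q)^t$ act without fixed points on a finite cell complex $K$ and on the sphere $S^d$. If the reduced cohomology of $K$ with coefficients in $\mathbb Z/q$ vanishes in all degrees at most $d$, then there is no continuous $G$-equivariant map $K\to S^d$.*

**Configuration Space.** A *fractional bundle* is a vector $z\in[0,1]^E$. Its *pool* is $P(z)=\{g:z_g>0\}$, and its *solid part* is $L(z)=\{g:z_g=1\}$. Let
$$Q=\{z\in[0,1]^E:\ \operatorname{rank}L(z)\ge s\}.$$
Let $Y$ be the space of tuples $x=(x_1,\dots,x_p)$ of fractional bundles with pairwise disjoint pools. Our configuration space is
$$K=\{x\in Y:\ x_j\in Q\text{ for all }j\in[p]\}.$$
Pools need not be independent. We only require that each solid part contain a core. Both $Y$ and $K$ are unions of faces of the cube $[0,1]^{p\times E}$, and both are invariant under permutations of the $p$ positions. The next lemma is proved in Appendix A.

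**Lemma 3.1.** *The complex $K$ is non-empty, and its reduced homology over any field vanishes in all degrees at most $p-2$.*

**Virtual Valuations.** We now assign values to the fractional bundles in $Q$. Whichever agent receives such a bundle, we must be able to select a core in its pool that is good enough for her and not too good for anyone. The next lemma, proved in Appendix B, is a matroid counterpart of the selection property of [9].

**Lemma 3.2.** *There is a continuous map $\tilde v:Q\to\mathbb R^p$ with the following property. For every $z\in Q$ and $i\in[p]$, some core $T\subseteq P(z)$ satisfies*
$$v^-(T)\le\tilde v(z)\qquad\text{and}\qquad \tilde v_i(z)\le v_i^+(T).$$

**From Virtual Envy-freeness to the Allocation.** The connectivity of $K$ yields a configuration that is almost envy-free under $\tilde v$.

**Lemma 3.3.** *For every $\varepsilon>0$, there are $x\in K$ and a permutation $\pi$ of $[p]$ such that $\tilde v_i(x_{\pi(i)})>\tilde v_i(x_j)-\varepsilon$ for all $i,j\in[p]$.*

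*Proof.* For $x\in K$, define
$$a_{ij}(x)=\max\Big\{0,\ \tilde v_i(x_j)-\max_{l\in[p]}\tilde v_i(x_l)+\varepsilon\Big\},\qquad w_{ij}(x)=\frac{a_{ij}(x)}{\sum_{l}a_{il}(x)}.$$
The denominator is at least $\varepsilon$, so the weights $w_{ij}$ are continuous. Each row of the matrix $w(x)$ sums to $1$. Therefore $f_j(x)=\sum_i w_{ij}(x)-1$ defines a continuous map $f$ from $K$ to $W=\{y\in\mathbb R^p:\sum_j y_j=0\}$. This map commutes with permutations of the positions.

Write $p=q^t$ with $q$ prime, and identify the positions with the elements of $G=(\mathbb Z/q)^t$, which acts on them by translation. This action is transitive, so $G$ has no fixed point on the unit sphere $S^{p-2}$ of $W$. It has none on $K$ either, because the pools of a point of $K$ are non-empty and disjoint.

If $f$ had no zero, then $f/\|f\|$ would be an equivariant map $K\to S^{p-2}$. Over a field, homology and cohomology vanish in the same degrees, so this would contradict Theorem 3.1 and Lemma 3.1. Hence $w(x)$ is doubly stochastic for some $x\in K$. By the Birkhoff–von Neumann theorem, some permutation $\pi$ has $w_{i\pi(i)}(x)>0$ for all $i$. This gives the claimed inequalities. ∎

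**Theorem 3.2.** *Suppose that a matroid of rank $r$ has $n$ pairwise disjoint bases, that $p\ge n$ is a prime power, and that $c\in\{1,\dots,r\}$ satisfies (1). Then, for arbitrary valuations, there is an EF$[1,1]$ allocation $(T_1,\dots,T_n)$ in which each bundle is independent and has exactly $r-c$ items.*

*Proof.* Choose $\varepsilon>0$ smaller than every positive difference of the form $v_i(S)-v_i(S')$. Take $x$ and $\pi$ from Lemma 3.3. For each $i\in[n]$, let $T_i$ be the core that Lemma 3.2 provides for the fractional bundle $x_{\pi(i)}$ and agent $i$. These cores lie in different pools, so they are pairwise disjoint. For all $i,j\in[n]$,
$$v_i^+(T_i)\ \ge\ \tilde v_i(x_{\pi(i)})\ >\ \tilde v_i(x_{\pi(j)})-\varepsilon\ \ge\ v_i^-(T_j)-\varepsilon.$$
Both $v_i^+(T_i)$ and $v_i^-(T_j)$ are values of $v_i$. By the choice of $\varepsilon$, we get $v_i^+(T_i)\ge v_i^-(T_j)$. ∎

### 3.2 EF[1,1] Allocations with Few Unassigned Items

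**Theorem 3.3.** *Let $n$ be a prime power. Under any matroid constraint and for arbitrary valuations, there is a feasible EF$[1,1]$ allocation that leaves at most $n$ items unassigned. For monotone valuations, it is EF1.*

*Proof.* We may assume $M\neq\emptyset$. Take a complete feasible allocation $(B_1,\dots,B_n)$ and put $r=\max_i|B_i|$. Pad each $B_i$ to size $r$ with dummy items, and let $E$ be the resulting set of $nr$ items.

Call $S\subseteq E$ independent if $|S|\le r$ and $S\cap M$ is independent in the given matroid. This is a truncation of the direct sum of the given matroid with a free matroid, so it is a matroid. It has rank $r$, and the padded bundles are $n$ disjoint bases.

Theorem 3.2, with $p=n$ and $c=1$, gives an EF$[1,1]$ allocation into independent sets that assigns $n(r-1)$ of the $nr$ items. It remains to discard the dummy items. ∎

## 4 Category Constraints

In a general matroid, the items left over by Theorem 3.3 need not fit into the bundles. Under category constraints, we can arrange that they do.

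### 4.1 EF[2,2] Allocations

A *block system* is a partition of $M$ into *blocks* of size at most $n$. A complete allocation *respects* the block system if no bundle contains two items of the same block. Each agent then receives exactly one item from every block of size $n$.

Given category constraints, we cut each category into blocks of size $n$ and at most one smaller block. This produces $r=\sum_C\lceil|C|/n\rceil$ blocks, and every complete allocation that respects them is even.

**Lemma 4.1.** *Consider a block system with $r$ blocks, a prime power $p\ge n$, and an integer $c\ge1$ satisfying (1). For arbitrary valuations, there are a complete allocation $(A_1,\dots,A_n)$ that respects the blocks and a set $R\subseteq M$ such that:*

1. *$|A_i\cap R|\le c$ for every $i$;*
2. *$(A_1\setminus R,\dots,A_n\setminus R)$ is EF$[1,1]$.*

*In particular, $(A_1,\dots,A_n)$ is EF$[c+1,c+1]$.*

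*Proof.* If $c\ge r$, take any complete allocation that respects the blocks, and put $R=M$.

Otherwise, pad every block to size $n$ with dummy items. The sets with at most one item per block form a matroid of rank $r$ with $n$ disjoint bases. Let $(T_1,\dots,T_n)$ be given by Theorem 3.2. Each $T_i$ misses exactly $c$ blocks.

In each block, the number of unassigned items equals the number of bundles that miss the block. Give one such item to each of these bundles. Every agent receives exactly $c$ further items, and now holds one item of each block. Let $R$ be the set of non-dummy items assigned in this step, and discard all dummy items. Properties 1 and 2 follow.

For the last claim, first delete $R$ from the two compared bundles, and then make the deletions given by property 2. ∎

Taking $p=n$ and $c=1$, we obtain our main result.

**Theorem 4.1.** *Let $n$ be a prime power. Under category constraints and for arbitrary valuations, there is an even, and hence complete and feasible, EF$[2,2]$ allocation. It becomes EF$[1,1]$ after removing at most one fixed item from each bundle.*

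**Corollary 4.1.** *Let $n$ be a prime power. Under category constraints and for monotone valuations, a complete feasible EF2 allocation always exists.*

Other block systems give further consequences. The second one below concerns the model of Barman, Ebadian, Latifian and Shah [3], in which an allocation should also be fair according to a common market valuation.

**Corollary 4.2.** *Let $n$ be a prime power, and let the valuations be arbitrary.*

1. *Under any transversal matroid constraint, there is a complete feasible EF$[2,2]$ allocation.*
2. *For any non-negative additive market valuation $\mu$, there is a complete allocation that is EF$[2,2]$ for the agents' valuations and EF1 for $\mu$.*

*Proof.* For the first claim, fix a bipartite graph between $M$ and a set $D$ such that the independent sets are those that can be matched into $D$. Take a complete feasible allocation, and fix one such matching for each bundle. For each $d\in D$, the items matched to $d$ form a block of size at most $n$. A set with at most one item per block is independent, so Lemma 4.1 applies with $p=n$ and $c=1$.

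For the second claim, sort the items by non-increasing market value. Cut the list into consecutive blocks of size $n$, the last one possibly smaller, and apply Lemma 4.1 in the same way. If agent $j$ holds an item of block $k+1$, then agent $i$ holds an item of block $k$, whose market value is at least as large. Summing over $k$ shows that $\mu(A_i)$ is at least the market value of $A_j$ without its item from the first block. ∎

### 4.2 An Arbitrary Number of Agents

The integer $c=1+\lceil(p-n)r/p\rceil$ always satisfies (1). Lemma 4.1 therefore gives the following bound.

**Theorem 4.2.** *Let $n\ge2$, let $p\ge n$ be a prime power, and let $r=\sum_C\lceil|C|/n\rceil$. Under category constraints and for arbitrary valuations, there is an even EF$[a,a]$ allocation with*
$$a=2+\Big\lceil\frac{(p-n)\,r}{p}\Big\rceil.$$

**Corollary 4.3.** *For every sufficiently large $n$, an even EF$[3,3]$ allocation exists whenever $r\le\frac12 n^{0.475}$.*

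*Proof.* Baker, Harman and Pintz [2] proved that the interval $[y-y^{0.525},y]$ contains a prime for all sufficiently large $y$. Take $y=n+2n^{0.525}$. Since $y^{0.525}\le2n^{0.525}$, there is a prime $p$ with $n\le p\le n+2n^{0.525}$. Then $(p-n)r\le n\le p$, and Theorem 4.2 gives $a\le3$. ∎

## 5 Conclusions

For a prime-power number of agents, category constraints are compatible with envy-freeness up to two items for all monotone valuations. Under any matroid constraint, EF1 can be achieved by withholding at most $n$ items.

Whether a complete feasible EF1 allocation always exists under category constraints remains open. Our proof spends one deletion on selecting a core and another on the item that completes it. With a single category the two can be merged, as in [9], because the union of two cores that differ by an exchange is a feasible bundle. With several categories, that union may exceed a quota.

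It would also be interesting to obtain the bound of two for every $n$, to find complete allocations for laminar and more general matroids, and to compute such allocations efficiently. Lemmas 3.1 and 3.2 do not use the assumption that $p$ is a prime power, which enters only through Theorem 3.1.

## References

[1] N. Alon, P. Frankl and L. Lovász. The chromatic number of Kneser hypergraphs. *Transactions of the American Mathematical Society* 298, 1986.

[2] R. C. Baker, G. Harman and J. Pintz. The difference between consecutive primes, II. *Proceedings of the London Mathematical Society* 83, 2001.

[3] S. Barman, S. Ebadian, M. Latifian and N. Shah. Fair division with market values. *AAAI*, 2025.

[4] K. Bérczi, S. Liu, V. Reis and J. Tarnawski. Weighted equitability and matroid-constrained discrepancy. arXiv:2608.13983.

[5] V. Bilò, I. Caragiannis, M. Flammini, A. Igarashi, G. Monaco, D. Peters, C. Vinci and W. S. Zwicker. Almost envy-free allocations with connected bundles. *Games and Economic Behavior* 131, 2022.

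[6] V. Bilò, M. Loebl and C. Vinci. Approximately envy-free and equitable allocations of indivisible items for non-monotone valuations. arXiv preprint, 2025.

[7] A. Biswas and S. Barman. Fair division under cardinality constraints. *IJCAI*, 2018. arXiv:1804.09521.

[8] E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. *Journal of Political Economy* 119, 2011.

[9] B. Cookson, J. de Raaij, M. Dupré la Tour and N. Shah. Balanced fair division. arXiv:2612.29275.

[10] B. Cookson and N. Shah. Constrained fair allocations via partition matroid reductions. arXiv:2608.31121.

[11] A. Dror, M. Feldman and E. Segal-Halevi. On fair division under heterogeneous matroid constraints. *Journal of Artificial Intelligence Research* 76, 2023.

[12] M. Dupré la Tour. Balanced fair division for three agents under general valuations and laminar constraints. arXiv:2608.09437.

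[13] M. Dupré la Tour and A. Igarashi. From cake-cutting and necklace-splitting to fair division of indivisible items. arXiv:2608.04340.

[14] Equitable partitions under combinatorial constraints. arXiv:2612.24049.

[15] A. Igarashi. How to cut a discrete cake fairly. *AAAI*, 2023.

[16] D. Jojić, G. Panina and R. Živaljević. Splitting necklaces, with constraints. *SIAM Journal on Discrete Mathematics* 35, 2021.

[17] M. Kyropoulou, W. Suksompong and A. A. Voudouris. Almost envy-freeness in group resource allocation. *Theoretical Computer Science* 841, 2020.

[18] R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. *EC*, 2004.

[19] N. Shah and P. Verma. Fair division under Boolean valuations: beyond normalization. arXiv:2608.29497.

[20] H. Shoshan, N. Hazon and E. Segal-Halevi. Efficient nearly-fair division with capacity constraints. *AAMAS*, 2023.

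[21] A. Yu. Volovikov. On a topological generalization of the Tverberg theorem. *Mathematical Notes* 59, 1996.

## Appendix A. Missing Proofs from Section 3: Connectivity

### Proof of Lemma 3.1

We compare $K$ with the contractible space $Y$, sorting the cells outside $K$ by the flats that their solid parts span. The method is in the spirit of the Goresky–MacPherson formula for complements of arrangements. All chains have coefficients in a fixed field.

**Cells.** Let $\Sigma\subseteq\mathbb R^p$ be the star formed by the $p$ segments from the origin to the unit vectors $e_1,\dots,e_p$. Since each item lies in at most one pool, we have $Y=\Sigma^E$. In particular, $Y$ is contractible.

An open cell of $Y$ is determined by its solid parts $L_1,\dots,L_p$ and its pools $P_1,\dots,P_p$. An item $g$ belongs to $L_j$ exactly when its coordinate in $\Sigma$ is the leaf $e_j$. Passing from a cell to one of its faces can only enlarge the solid parts.

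**Types.** For $L\subseteq E$, let $\kappa(L)$ be the matroid closure of $L$ if $\operatorname{rank}L<s$, and let $\kappa(L)=E$ otherwise. Call $F\subseteq E$ a *flat* if $\kappa(F)=F$. Thus the flats are $E$ and the closed sets of rank less than $s$. Put $\delta(F)=\max\{0,\,s-\operatorname{rank}F\}$. Two facts follow from the definitions:

* for a flat $F$, we have $\kappa(L)\subseteq F$ if and only if $L\subseteq F$;
* for flats $F'\subsetneq F$, we have $\delta(F')\ge\delta(F)+1$.

A *type* is a tuple $\mathbf F=(F_1,\dots,F_p)$ of flats. We order types by coordinatewise inclusion and put $\delta(\mathbf F)=\sum_j\delta(F_j)$. The largest type is $\mathbf E=(E,\dots,E)$, and every other type has $\delta(\mathbf F)\ge1$.

The type of a cell is $(\kappa(L_1),\dots,\kappa(L_p))$. The faces of a cell have types at least as large as its own, and $K$ consists of the cells of type $\mathbf E$.

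Let $\mathcal D$ be a downward-closed set of types. The cells whose types lie outside $\mathcal D$ form a subcomplex of $Y$. Let $C(\mathcal D)$ be the cellular chain complex of $Y$ relative to this subcomplex. For a single type $\mathbf F$, let $C[\mathbf F]$ be spanned by the cells of type $\mathbf F$, with the boundary map that discards faces of other types. If $\mathbf F$ is maximal in $\mathcal D$, there is a short exact sequence of chain complexes
$$0\to C[\mathbf F]\to C(\mathcal D)\to C(\mathcal D\setminus\{\mathbf F\})\to0. \tag{2}$$
Removing maximal types one at a time, we deduce that, for each degree $d$,
$$H_d(C[\mathbf F])=0\ \text{ for all }\mathbf F\in\mathcal D\quad\Longrightarrow\quad H_d(C(\mathcal D))=0. \tag{3}$$
We write $\mathcal D_{\le\mathbf F}$ for the set of types at most $\mathbf F$, and $\mathcal D_{<\mathbf F}$ for the set of types strictly below $\mathbf F$.

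**Step 1.** *If $\mathbf F\ne\mathbf E$, then $H_d(C(\mathcal D_{\le\mathbf F}))=0$ for all $d<\delta(\mathbf F)+p-1$.*

A cell has type at most $\mathbf F$ if and only if $L_j\subseteq F_j$ for all $j$. This is a separate condition on each item $g$: its coordinate must avoid the set of leaves $\Lambda_g=\{e_j:g\notin F_j\}$. Hence
$$C(\mathcal D_{\le\mathbf F})\ \cong\ \bigotimes_{g\in E}C_*(\Sigma,\Lambda_g).$$
If $g\notin\bigcap_jF_j$, then $\Lambda_g\ne\emptyset$, and so $H_0(\Sigma,\Lambda_g)=0$ because $\Sigma$ is connected. By the Künneth formula, the tensor product has no homology in degrees below $|E\setminus\bigcap_jF_j|$.

It remains to bound this number. Let $h=\max_j\delta(F_j)$, so that $1\le h\le s$ and $\delta(\mathbf F)\le ph$. A flat $F_j$ attaining the maximum has rank $s-h$. Each of the $n$ disjoint bases therefore has at least $r-(s-h)=c+h$ items outside $F_j$. Using $c+h\le r$ and then (1), we get
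$$\Big|E\setminus\bigcap_jF_j\Big|\ \ge\ n(c+h)\ =\ ph+pc-(p-n)(c+h)\ \ge\ ph+pc-(p-n)r\ \ge\ \delta(\mathbf F)+p-1.$$

**Step 2.** *If $\mathbf F\ne\mathbf E$, then $H_d(C[\mathbf F])=0$ for all $d<\delta(\mathbf F)+p-1$.*

We use induction on the finite partially ordered set of types, starting from the bottom. Let $d<\delta(\mathbf F)+p-1$. Applying (2) to $\mathcal D_{\le\mathbf F}$ gives the exact sequence
$$H_{d+1}(C(\mathcal D_{<\mathbf F}))\ \to\ H_d(C[\mathbf F])\ \to\ H_d(C(\mathcal D_{\le\mathbf F})).$$
The right-hand group is zero by Step 1. Every $\mathbf F'<\mathbf F$ satisfies $\delta(\mathbf F')\ge\delta(\mathbf F)+1$, and hence $d+1<\delta(\mathbf F')+p-1$. The induction hypothesis and (3) show that the left-hand group is zero as well. This includes the base case, where $\mathcal D_{<\mathbf F}$ is empty. So the middle group vanishes.

**Step 3.** Let $\mathcal D$ be the set of all types other than $\mathbf E$. Then $C(\mathcal D)$ is the chain complex of the pair $(Y,K)$. Each type in $\mathcal D$ has $\delta\ge1$, so Step 2 and (3) give
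$$H_d(Y,K)=0\qquad\text{for all }d\le p-1.$$
The case $d=0$ shows that $K\ne\emptyset$. Since $Y$ is contractible, $\tilde H_d(K)\cong H_{d+1}(Y,K)=0$ for all $d\le p-2$. ∎

## Appendix B. Missing Proofs from Section 3: Virtual Valuations

### Proof of Lemma 3.2

For $P\subseteq E$ of rank at least $s$, define the set of admissible value vectors
$$Z(P)=\big\{y\in\mathbb R^p:\ \text{for each }i\in[p],\text{ some core }T\subseteq P\text{ has }v^-(T)\le y\text{ and }y_i\le v_i^+(T)\big\}.$$
We need a continuous map with $\tilde v(z)\in Z(P(z))$ for all $z\in Q$.

Note that $Z(P')\subseteq Z(P)$ when $P'\subseteq P$. Moreover, for each core $T\subseteq P$, the set $Z(P)$ contains the non-empty box
$$B(T)=\{y:\ v^-(T)\le y\le v^+(T)\}.$$
We first show that every continuous map from a sphere to $Z(P)$ extends to the ball. This is an instance of the classical fact that path-connected topological semilattices have trivial homotopy groups, and we include a direct proof.

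**Step 1.** *$Z(P)$ is closed under the coordinatewise maximum $\vee$.*

Let $y,y'\in Z(P)$ and fix $i$. By symmetry, assume $y_i\ge y_i'$. Let $T$ be a core that witnesses the condition for $y$ and $i$. Then $v^-(T)\le y\le y\vee y'$, and $(y\vee y')_i=y_i\le v_i^+(T)$, as required.

Consequently, $Z(P)$ contains the coordinatewise supremum of each of its non-empty compact subsets. Indeed, each coordinate attains its maximum on such a subset, so the supremum is a maximum of at most $p$ points.

**Step 2.** *$Z(P)$ is path-connected.*

The cores contained in $P$ are the bases of a matroid, namely the restriction to $P$ truncated to rank $s$. Any two of them are therefore linked by a sequence of single exchanges inside $P$. If $T$ and $T'$ differ by one exchange, then $T\cap T'$ arises from each of them by one deletion, so $v(T\cap T')\in B(T)\cap B(T')$. Hence the union $U\subseteq Z(P)$ of all these boxes is path-connected.

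Let $y^*$ be the coordinatewise maximum of $v^+(T)$ over all cores $T\subseteq P$. Every point of $Z(P)$ is at most $y^*$. Given $y\in Z(P)$, choose a core $T_0\subseteq P$ with $v^-(T_0)\le y$. Let $\gamma:[0,1]\to U$ be a path that starts at $v^-(T_0)$ and visits $v^+(T)$ for every core $T\subseteq P$. By Step 1,
$$\tau\ \mapsto\ y\vee\sup\gamma([0,\tau])$$
is a path in $Z(P)$. It leads from $y$ to $y^*$.

**Step 3.** *For $d\ge1$, every continuous map $\varphi:S^d\to Z(P)$ is null-homotopic.*

For $u\in S^d$ and $\tau\in[0,2]$, let $\Phi(u,\tau)$ be the coordinatewise supremum of $\varphi$ over the cap $\{u'\in S^d:\|u'-u\|\le\tau\}$. By Step 1, $\Phi$ takes values in $Z(P)$. Since $d\ge1$, the cap depends continuously on $(u,\tau)$ in the Hausdorff metric. As $\varphi$ is uniformly continuous, $\Phi$ is continuous. Finally, $\Phi(\cdot,0)=\varphi$ and $\Phi(\cdot,2)$ is constant.

**Step 4.** *Construction of $\tilde v$.*

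The space $Q$ is the union of the closed cubes
$$[L,P]=\{z\in[0,1]^E:\ z_g=1\text{ for }g\in L,\ \ z_g=0\text{ for }g\notin P\},$$
where $L\subseteq P$ and $\operatorname{rank}L\ge s$. The faces of $[L,P]$ are the cubes $[L',P']$ with $L\subseteq L'\subseteq P'\subseteq P$, and they all lie in $Q$.

We define $\tilde v$ by induction on the dimension, so that each cube $[L,P]$ is mapped into $Z(P)$. At a vertex $[P,P]$, we choose any point of $Z(P)$. Now let $[L,P]$ have positive dimension. Each proper face $[L',P']$ is already mapped into $Z(P')\subseteq Z(P)$, so the boundary of the cube is mapped continuously into $Z(P)$. This map extends over the cube with values in $Z(P)$, by Step 2 in dimension one and by Step 3 in higher dimensions.

There are finitely many cubes, so $\tilde v$ is continuous. Each $z\in Q$ lies in $[L(z),P(z)]$, and hence $\tilde v(z)\in Z(P(z))$. ∎
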